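\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wq}{\mathbb{W}_q}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fB}{\mathfrak{B}}

\title[Coexistence Range for Cooperative or Competing Systems]
{On the Coexistence Range for Nonlocal Parabolic Steady-State Equations of Cooperative or Competing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider parabolic systems with nonlocal initial conditions which describe steady states of two diffusing age-structured species. For cooperating species, an unbounded continuum of coexistence solutions bifurcates for every value of the fixed fertility. For competing species, the bifurcating continuum always joins the two semi-trivial branches. This proves two conjectures of Walker. Moreover, the cooperative continuum is unbounded in the bifurcation parameter if and only if cooperation is weak. In that case the coexistence range is a half-line, which may begin strictly below the bifurcation value. For critical cooperation we find the exact parameter at which the continuum escapes to infinity. For strong cooperation we give conditions under which it ends by blow-up at the maximal age.
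\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is about the fertilities for which two diffusing age-structured species can coexist in equilibrium. Their densities $u,v\ge0$ depend on age $a\in J:=[0,a_m]$ and on position $x$ in a bounded smooth domain $\Om\subset\R^n$. They vanish on $\partial\Om$ and solve
\begin{align}
\partial_a u-\Delta u&=-\alpha_1u^2\pm\alpha_2 uv\ ,\label{1}\\
\partial_a v-\Delta v&=-\beta_1v^2\pm\beta_2 uv\label{2}
\end{align}
in $(0,a_m)\times\Om$, together with the birth conditions
\begin{equation}\label{3}
u(0)=\eta\int_0^{a_m}b_1(a)u(a)\,\rd a\ ,\qquad v(0)=\xi\int_0^{a_m}b_2(a)v(a)\,\rd a\ .
\end{equation}
The constants $\alpha_i,\beta_i,\eta,\xi$ are positive. Two plus signs describe cooperation, and two minus signs describe competition. Let $\lambda_1$ be the principal Dirichlet eigenvalue of $-\Delta$ in $\Om$, with eigenfunction $\varphi_1>0$, $\|\varphi_1\|_\infty=1$. As in \cite{W}, our standing assumption is
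\begin{equation}\label{4}
0\le b_i\in L_\infty(J)\ ,\quad b_i>0\ \text{near } a_m\ ,\quad \int_0^{a_m}b_i(a)e^{-\lambda_1a}\,\rd a=1\ ,\qquad i=1,2\ .
\end{equation}

We fix $\xi$ and $q>n+2$ and look for solutions $(\eta,u,v)$ with nonnegative $u,v$ in
$$
\Wq:=L_q(J,W_{q,0}^2(\Om))\cap W_q^1(J,L_q(\Om))\ ,
$$
where the subscript $0$ means zero trace on $\partial\Om$. A \emph{coexistence solution} is one with $u\ne0$ and $v\ne0$. The \emph{coexistence range} $\Lambda(\xi)$ is the set of $\eta$ for which there is such a solution. A sequence of solutions \emph{escapes} if its norm in $\R\times\Wq\times\Wq$ tends to infinity.

In the absence of $v$, there is a unique nonzero solution $u_\eta$ if $\eta>1$ and none otherwise. We put $u_\eta:=0$ for $\eta\le1$ and define $v_\xi$ in the same way. This gives the semi-trivial branch $\fB_1:=\{(\eta,u_\eta,0)\,;\,\eta>1\}$ and, for $\xi>1$, the branch $\fB_2:=\{(\eta,0,v_\xi)\,;\,\eta\ge0\}$. Bifurcation values will be expressed by the net reproduction number $r_i(h)$ belonging to the profile $b_i$ and a death rate $h$. This is a spectral radius, defined in Section~\ref{S2}.

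The closest earlier work is Walker's paper \cite{W}, which constructs global continua of coexistence solutions and follows his study \cite{W2} of the predator-prey case. We build on these papers and list the results taken from them in the appendix. For elliptic cooperative systems without age structure, the distinction between weak and strong cooperation is classical, see \cite{DLS,KL,Lou}. Universal estimates for the strongly cooperative parabolic system are due to Quittner \cite{Q}.

\subsection{Cooperative Systems}

Take the plus signs in \eqref{1}-\eqref{2}. By \cite[Thm.1.1, Thm.1.2]{W}, an unbounded continuum bifurcates if $\xi\in(\nu,1)\cup(1,\infty)$, for a certain $\nu\in[0,1)$ which is conjectured there to be zero. The direction in which it is unbounded is described in \cite[Cor.1.3]{W} by an alternative, which does not yield coexistence for any $\eta$ away from the bifurcation value. Our first theorem settles both points. Set
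$$
D:=\alpha_1\beta_1-\alpha_2\beta_2\ ,\qquad \gamma:=\frac{\alpha_1}{\beta_2}\ ,\qquad \theta:=\frac{\beta_2}{\alpha_1+\beta_2}\ ,
$$
$$
K:=\Big(\int_0^{a_m}b_1^\theta\, b_2^{1-\theta}e^{-\lambda_1a}\,\rd a\Big)^{-1/\theta}\ .
$$
By \eqref{4}, $K$ is finite, and $K=1$ if $b_1=b_2$.

\begin{thm}\label{T1}
For every $\xi\in(0,1)$ there is a unique $\eta_*=\eta_*(\xi)>1$ with $\xi\, r_2(-\beta_2u_{\eta_*})=1$. In other words, $\nu=0$. Moreover,
\begin{equation}\label{5}
\frac{\xi^{-\gamma}-1}{a_m\|b_1\|_\infty\log(\xi^{-\gamma})}\le\eta_*\le K\xi^{-\gamma}\ .
\end{equation}
For $\xi\ge1$ put $\eta_*:=1/r_1(-\alpha_2v_\xi)\le1$. Then the following holds for every $\xi>0$.
\begin{itemize}
\item[(a)] An unbounded continuum $\fC(\xi)$ of coexistence solutions emanates from $P_\xi:=(\eta_*,u_{\eta_*},v_\xi)$. No other solution with a vanishing component is a limit of coexistence solutions.
\item[(b)] Along every escaping sequence of coexistence solutions, both $\|u\|_\infty$ and $\|v\|_\infty$ tend to infinity.
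\item[(c)] The $\eta$-projection of $\fC(\xi)$ is unbounded if and only if $D>0$. If $D>0$, it contains $(\eta_*,\infty)$. If $D\le0$, then $\Lambda(\xi)\subset(0,K\xi^{-\gamma}]$.
\end{itemize}
\end{thm}

We next describe the three cases more closely. For weak cooperation one may hope that coexistence solutions exist exactly for $\eta>\eta_*$ and are unique. The range is indeed a half-line, but both hopes can fail in every domain, however weak the cooperation.

\begin{thm}\label{T2}
Let $D>0$.
\begin{itemize}
\item[(a)] For every $\xi>0$, either $\Lambda(\xi)=(\eta_*,\infty)$, or $\Lambda(\xi)=[\eta_c,\infty)$ with $0<\eta_c\le\eta_*$. In the second case there are at least two coexistence solutions for each $\eta\in(\eta_c,\eta_*)$.
\item[(b)] For any $\Om$, $a_m$, any coefficients with $D>0$, and any $\xi\in(0,1)$, there are real analytic profiles $b_1,b_2$ satisfying \eqref{4} for which the second case occurs with $\eta_c<\eta_*$.
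\end{itemize}
\end{thm}

For critical cooperation the continuum has a vertical asymptote. Its position depends neither on the domain nor on the profiles.

\begin{thm}\label{T3}
Let $D=0$ and $\xi>0$. Then $\eta\to\xi^{-\gamma}$ along every escaping sequence of coexistence solutions. In particular, $\Lambda(\xi)$ contains all numbers strictly between $\eta_*$ and $\xi^{-\gamma}$, and $\sup\Lambda(\xi)=\xi^{-\gamma}$ if $b_1=b_2$.
\end{thm}

If $D<0$ and $n\le5$, the elliptic system has a positive solution whenever both growth rates are below $\lambda_1$, see \cite{Lou}. This suggests coexistence for all $\eta,\xi<1$. With age structure this is false.

\begin{thm}\label{T4}
Let $D<0$, $n\le5$, and $\xi>0$. Suppose that $\Om$ is a ball (as is the case if $n=1$), or that
\begin{equation}\label{6}
\int_0^{a_m}\frac{b_1(a)+b_2(a)}{a_m-a}\,\rd a<\infty\ .
\end{equation}
Then $\inf\Lambda(\xi)>0$. Every escaping sequence of coexistence solutions has a subsequence converging, locally uniformly on $(0,a_m)\times\bar\Om$, to a solution $(\eta,u,v)$ of \eqref{1}-\eqref{3} which is classical for $0<a<a_m$ and satisfies
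$$
u,v\in C([0,a_m),L_q(\Om))\ ,\qquad \lim_{a\to a_m}\|u(a)\|_\infty=\lim_{a\to a_m}\|v(a)\|_\infty=\infty\ .
$$
\end{thm}

Condition \eqref{6} holds for H\"older continuous profiles vanishing at the maximal age. We do not know whether $\inf\Lambda(\xi)>0$ holds for $D<0$ without the additional hypotheses of Theorem~\ref{T4}. They are used nowhere else.

\subsection{Competing Systems}

Now take the minus signs. By \cite[Thm.1.4]{W}, coexistence requires $\xi>1$, and then a continuum $\fC_3$ bifurcates from $\fB_2$ at $\eta_2:=1/r_1(\alpha_2v_\xi)$. It is shown there to reach $\fB_1$ if $\xi$ is below some $N>1$ or if one species dominates the other, and $N=\infty$ is conjectured. We confirm this.

\begin{thm}\label{T5}
For every $\xi>1$ the set $\Lambda(\xi)$ is bounded, and $\fC_3$ joins $(\eta_2,0,v_\xi)$ with $(\eta_3,u_{\eta_3},0)$, where $\eta_3>1$ is the unique solution of $\xi\,r_2(\beta_2u_{\eta_3})=1$. In particular, $\Lambda(\xi)$ contains all numbers strictly between $\eta_2$ and $\eta_3$.
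\end{thm}

Section~\ref{S2} provides the basic estimates, among them a H\"older inequality for reproduction numbers. Theorems~\ref{T1}-\ref{T5} are proved in this order in Sections~\ref{S3}-\ref{S7}. Appendix~\ref{SA} states the results we quote.

\section{Notations and Preliminaries}\label{S2}

We write $L:=\partial_a-\Delta$ and denote the Dirichlet heat semigroup by $e^{a\Delta}$. Integrals with respect to $a$ without limits are taken over $J$. Let $C_0$ be the space of continuous functions on $\bar\Om$ vanishing on $\partial\Om$, and let $E:=W_{q,0}^{2-2/q}(\Om)\hookrightarrow C^1(\bar\Om)$. Their positive cones are $C_0^+$ and $E^+$. Each element of $\mathrm{int}(E^+)$ lies between two positive multiples of $\varphi_1$.

For H\"older continuous $h:J\to C(\bar\Om)$ and $\Phi\in E$ put
$$
H_i[h]\Phi:=\int b_i(a)z(a)\,\rd a\ ,\qquad\text{where } z\in\Wq\ ,\quad Lz+hz=0\ ,\quad z(0)=\Phi\ .
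$$
Let $r_i(h)$ be the spectral radius of $H_i[h]$ on $E$. It is the principal eigenvalue and is strictly decreasing in $h$, see Theorem~\ref{A1}(a). If $h$ depends only on $a$, the principal eigenfunction is $\varphi_1$, so
\begin{equation}\label{rflat}
r_i(h)=\int b_i(a)\exp\Big(-\lambda_1a-\int_0^ah(\sigma)\,\rd\sigma\Big)\,\rd a\ .
\end{equation}
In particular, $r_i(0)=1$. The maximum principle gives $H_i[g]\le e^{a_m\|g-h\|_\infty}H_i[h]$, hence
\begin{equation}\label{rcont}
|\log r_i(g)-\log r_i(h)|\le a_m\|g-h\|_\infty\ .
\end{equation}
For a coexistence solution, $u(0)$ and $v(0)$ are positive eigenfunctions, and therefore
\begin{equation}\label{spec}
\eta\,r_1(\alpha_1u\mp\alpha_2v)=1=\xi\,r_2(\beta_1v\mp\beta_2u)\ .
\end{equation}

The next inequality is in the spirit of Kingman's theorem \cite{Ki} on the logarithmic convexity of the spectral radius.

\begin{lem}\label{LH}
If $\theta g+(1-\theta)h\le0$, then $r_1(g)\,r_2(h)^{\gamma}\ge 1/K$.
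\end{lem}

\begin{proof}
Let $L\phi+g\phi=0$ and $L\psi+h\psi=0$, where $\phi(0),\psi(0)\in\mathrm{int}(E^+)$ are principal eigenfunctions of $H_1[g]$ and $H_2[h]$. The function $z:=\phi^\theta\psi^{1-\theta}$ is continuous on $J\times\bar\Om$, and in the interior
$$
Lz=z\big(-\theta g-(1-\theta)h+\theta(1-\theta)|\nabla\log(\phi/\psi)|^2\big)\ge0\ .
$$
Let $t>0$ be maximal with $z(0)\ge t\varphi_1$. Then $z(a)\ge te^{-\lambda_1a}\varphi_1$, and H\"older's inequality gives
\begin{align*}
r_1(g)^\theta r_2(h)^{1-\theta}z(0)&=\Big(\int b_1\phi\,\rd a\Big)^\theta\Big(\int b_2\psi\,\rd a\Big)^{1-\theta}\\
&\ge\int b_1^\theta b_2^{1-\theta}z\,\rd a\ge K^{-\theta}t\varphi_1\ .
\end{align*}
By maximality of $t$ we get $r_1(g)^\theta r_2(h)^{1-\theta}\ge K^{-\theta}$. This is the claim, since $\gamma=(1-\theta)/\theta$.
\end{proof}

From here to the end of Section~\ref{S6} the system is cooperative. Replacing $u$ by $(\alpha_1+\beta_2)u$ and $v$ by $(\alpha_2+\beta_1)v$ preserves \eqref{3}, $\gamma$, $\theta$, and the sign of $D$. We may therefore assume
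$$
\alpha_1+\beta_2=\alpha_2+\beta_1=1\ ,\qquad\text{so that}\qquad \theta=\beta_2\ ,\quad D=\alpha_1-\alpha_2=\beta_1-\beta_2\ .
$$
With $w:=u-v$, equations \eqref{1}-\eqref{2} give
\begin{equation}\label{uvw}
Lu=-Du^2-\alpha_2wu\ ,\quad Lv=-Dv^2+\beta_2wv\ ,\quad Lw=-(\alpha_1u+\beta_1v)w\ .
\end{equation}
The last identity is taken from \cite{Q}. Put $\kappa:=\min\{\alpha_1,\beta_1\}$. Since $\alpha_1u+\beta_1v\ge\kappa|w|$, the maximum principle yields
\begin{equation}\label{w}
|w(a)|\le e^{a\Delta}|w(0)|\ ,\qquad |w(a)|\le\frac1{\kappa a}\ .
\end{equation}
Nonnegative solutions of \eqref{1}-\eqref{2} obey the comparison principle for cooperative systems. If $D\ge0$, it shows that the solution with initial value in $C_0^+\times C_0^+$ exists for all $a\ge0$, and that
\begin{equation}\label{box}
u(0),v(0)\le M\quad\Longrightarrow\quad u(a),v(a)\le\frac{M}{1+DMa}\ .
\end{equation}

Large solutions initially follow the ordinary differential equation $Y'=F(Y)$, where $F(u,v)$ denotes the right-hand side of \eqref{1}-\eqref{2}.

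\begin{lem}\label{LL}
Let $D\ge0$ and $M_j\to\infty$. Let $(u_j,v_j)$ be nonnegative solutions of \eqref{1}-\eqref{2}, and put $Y_j(\tau):=M_j^{-1}(u_j,v_j)(\tau/M_j)$. If $Y_j(0)\to Y^0$ in $C_0^2$, then $Y_j\to Y$ in $C([0,T],C_0^2)$ for every $T>0$, where $Y'=F(Y)$ and $Y(0)=Y^0$.
\end{lem}

\begin{proof}
The $Y_j$ are uniformly bounded by \eqref{box}, and $Y$ obeys the same bound. With $S_j(\tau):=e^{(\tau/M_j)\Delta}$ we have
\begin{align*}
Y_j(\tau)-Y(\tau)={}&S_j(\tau)Y_j(0)-Y^0+\int_0^\tau\big(S_j(\tau-\sigma)-1\big)F(Y(\sigma))\,\rd\sigma\\
&+\int_0^\tau S_j(\tau-\sigma)\big(F(Y_j(\sigma))-F(Y(\sigma))\big)\,\rd\sigma\ .
\end{align*}
The heat semigroup is contractive and strongly continuous on $C_0$, so the first line on the right tends to zero uniformly on $[0,T]$. Gronwall's lemma completes the proof.
\end{proof}

\section{Cooperative Systems with Arbitrary $\xi$: Proof of Theorem~\ref{T1}}\label{S3}

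We begin with the bifurcation value.

\begin{lem}\label{L31}
For $\eta>1$ we have $r_2(-\beta_2u_\eta)\ge(\eta/K)^{1/\gamma}$. Consequently $\nu=0$, and for $\xi\in(0,1)$ the number $\eta_*$ is well defined and satisfies \eqref{5}.
\end{lem}

\begin{proof}
Apply Lemma~\ref{LH} with $g=\alpha_1u_\eta$ and $h=-\beta_2u_\eta$, noting that $r_1(g)=1/\eta$. This gives the lower bound. By Theorem~\ref{A1}(a),(b) and \eqref{rcont}, the map $\eta\mapsto r_2(-\beta_2u_\eta)$ is thus an increasing bijection of $(1,\infty)$. Only the first inequality in \eqref{5} remains to be shown.

Let $M:=\|u_\eta(0)\|_\infty$. Comparison and \eqref{rflat} give
\begin{equation}\label{up}
u_\eta(a)\le\frac{M}{1+\alpha_1Ma}\ ,\qquad r_2(-\beta_2u_\eta)\le\int b_2(a)e^{-\lambda_1a}(1+\alpha_1Ma)^{1/\gamma}\,\rd a\ .
\end{equation}
Take $\eta=\eta_*$ and $X:=1+\alpha_1Ma_m$. The second inequality yields $X\ge\xi^{-\gamma}$. The first one and \eqref{3} yield $X-1\le\eta_*a_m\|b_1\|_\infty\log X$. Since $(X-1)/\log X$ is increasing, \eqref{5} follows.
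\end{proof}

Let $\fS(\xi)$ be the set of all nonnegative solutions of \eqref{1}-\eqref{3} which satisfy \eqref{spec}.

\begin{lem}\label{L32}
The set $\fS(\xi)$ consists of $P_\xi$ and the coexistence solutions. If $\xi_j\to\xi>0$, then every bounded sequence of points $(\eta_j,u_j,v_j)\in\fS(\xi_j)$ has a subsequence converging to a point of $\fS(\xi)$.
\end{lem}

\begin{proof}
For $(\eta,0,0)$, condition \eqref{spec} means $\eta=\xi=1$. On $\fB_1$ it means $\xi<1$ and $\eta=\eta_*$, and on $\fB_2$ it means $\eta=\eta_*$. This proves the first assertion.

For the second, the initial values are bounded in $W_q^2(\Om)$ by \eqref{3}, and $\Wq$ embeds compactly into $C(J\times\bar\Om)$. Along a subsequence, the initial values therefore converge in $E$ and the right-hand sides of \eqref{1}-\eqref{2} converge uniformly. Maximal regularity gives convergence in $\Wq$, and \eqref{spec} passes to the limit by \eqref{rcont}.
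\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(a) Let $\fC(\xi)$ be the connected component of $P_\xi$ in $\fS(\xi)$. By Lemma~\ref{L32} we need only show that it is unbounded. For $\xi\ne1$ this follows from Theorem~\ref{A1}(d) and $\nu=0$.

Now let $\xi_j\downarrow1$, so that $P_{\xi_j}\to P_1=(1,0,0)$. Fix a closed ball centered at $P_1$. Each $\fC(\xi_j)$ is connected and unbounded, and its closed bounded subsets are compact. For large $j$ it therefore contains a compact connected subset of the ball which joins $P_{\xi_j}$ to the boundary of the ball. By Lemma~\ref{L32}, a subsequence of these sets converges in the Hausdorff metric to a compact connected subset of $\fS(1)$ joining $P_1$ to that boundary. As the radius was arbitrary, $\fC(1)$ is unbounded.

(b) We show that a bound on one component bounds the whole solution. Suppose $v\le R$. Since $u\ge u_\eta$, \eqref{spec} and \eqref{rcont} give $1/\xi\ge e^{-\beta_1Ra_m}r_2(-\beta_2u_\eta)$. So $\eta$ is bounded by Lemma~\ref{L31}. With $M:=\|u(0)\|_\infty$, comparison gives
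$$
u(a)\le \frac{e^{\alpha_2Ra}M}{1+\alpha_1Ma}\ .
$$
Then \eqref{3} implies $M\le C\log(1+\alpha_1a_mM)$, which bounds $M$ and hence $u$. If instead $u\le R$, then $1/\eta\ge e^{-\alpha_1Ra_m}$ by \eqref{spec}, and $v$ is bounded by the argument just given. In both cases Theorem~\ref{A1}(c) gives a bound in $\R\times\Wq\times\Wq$.

(c) Let $D>0$ and $M:=\max\{\|u(0)\|_\infty,\|v(0)\|_\infty\}$. By \eqref{box},
\begin{equation}\label{log}
\int b_1u\,\rd a+\int b_2v\,\rd a\le C\log(1+Da_mM)\ .
\end{equation}
Hence \eqref{3} bounds $M$ when $\eta$ is bounded. By \eqref{box} and Theorem~\ref{A1}(c), the part of $\fS(\xi)$ over a bounded $\eta$-interval is bounded. The $\eta$-projection of $\fC(\xi)$ is thus an unbounded interval containing $\eta_*$.

Let $D\le0$. For a coexistence solution put $g:=\alpha_1u-\alpha_2v$ and $h:=\beta_1v-\beta_2u$. Then $\theta g+(1-\theta)h=Dv\le0$, so Lemma~\ref{LH} and \eqref{spec} give $\eta\,\xi^\gamma\le K$.
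\end{proof}

\section{Weak Cooperation: Proof of Theorem~\ref{T2}}\label{S4}

Let $D>0$. For $Q\in C_0^+\times C_0^+$ let $(u,v)$ solve \eqref{1}-\eqref{2} with initial value $Q$, and put
$$
T_\eta Q:=\Big(\eta\int b_1u\,\rd a\ ,\ \xi\int b_2v\,\rd a\Big)\ .
$$
For $2-2/q<s<2$, the norm of $e^{a\Delta}:L_q\to W_q^s$ is $O(a^{-s/2})$, which is integrable. By \eqref{box} and variation of constants, $T_\eta$ is therefore a continuous and compact map into $E^2$. Its fixed points are the initial values of the solutions of \eqref{1}-\eqref{3}. By the maximum principle, $T_\eta$ is strictly order preserving.

\begin{lem}\label{L41}
If $Q\le T_\eta Q$, then $T_\eta$ has a fixed point $\bar Q\ge T_\eta Q$. In particular, $\eta\in\Lambda(\xi)$ if both components of $Q$ are nonzero.
\end{lem}

\begin{proof}
The iterates $T_\eta^kQ$ increase. They are bounded, since by \eqref{log} the set of pairs with values in $[0,M]$ is invariant for large $M$. By compactness they converge to a fixed point.
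\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
By Lemma~\ref{L41}, $\eta'\in\Lambda(\xi)$ implies $[\eta',\infty)\subset\Lambda(\xi)$. Let $\eta_c:=\inf\Lambda(\xi)$. Then $\eta_c\le\eta_*$ by Theorem~\ref{T1}(c). By the bound obtained in its proof and Lemma~\ref{L32}, there is a point of $\fS(\xi)$ with $\eta=\eta_c$. Thus $\eta_c>0$ by \eqref{spec}, and $\eta_c\in\Lambda(\xi)$ if $\eta_c<\eta_*$. This proves the alternative.

Let $\eta_c<\eta<\eta_*$, and let $Q'$ be the initial value of a coexistence solution $(\eta_c,u',v')$. Lemma~\ref{L41} gives a coexistence solution $(\eta,\bar u,\bar v)$ with initial value $\bar Q\ge T_\eta Q'$. In particular, $\bar u(0)\ge(\eta/\eta_c)u'(0)$. The function $\bar v-v'\ge0$ solves a linear equation with the positive source $\beta_2v'(\bar u-u')$. The strong maximum principle, Hopf's lemma, and \eqref{3} now show that
\begin{equation}\label{int}
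\bar Q-Q'\in\mathrm{int}(E^+)\times\mathrm{int}(E^+)\ .
\end{equation}

Since $\eta<\eta_*$, one component of $\underline Q:=(u_\eta(0),v_\xi(0))$ vanishes, so $\underline Q$ is a fixed point of $T_\eta$. By Theorem~\ref{A1}(b), $\underline Q\le\bar Q$, and every fixed point with a vanishing component is $\le\underline Q$. It therefore suffices to find a third fixed point in $[\underline Q,\bar Q]$. If there is none, Theorem~\ref{A3} gives a monotone orbit $Q_{k+1}=T_\eta Q_k$, $k\in\mathbb Z$, connecting the two endpoints in $E^2$.

Suppose it runs from $\bar Q$ down to $\underline Q$. By \eqref{int}, $Q_k\ge Q'$ for some $k$, and then for all larger $k$. Hence $\underline Q\ge Q'$, which is false.

Suppose it runs from $\underline Q$ up to $\bar Q$. Let $(u_k,v_k)$ be the solution of \eqref{1}-\eqref{2} starting at $Q_k$. No component of any $Q_k$ vanishes, since it would vanish for all larger $k$. Thus $Q_k\le T_\eta Q_k$ implies
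$$
\eta\,r_1(\alpha_1u_k-\alpha_2v_k)\ge1\ ,\qquad \xi\,r_2(\beta_1v_k-\beta_2u_k)\ge1\ .
$$
Let $k\to-\infty$. We obtain $\eta\,r_1(-\alpha_2v_\xi)\ge1$ if $\xi\ge1$, and $\xi\,r_2(-\beta_2u_\eta)\ge1$ if $\xi<1$. Both contradict $\eta<\eta_*$.
\end{proof}

On its own, the first species never exceeds $1/(\alpha_1a)$. For part (b) we show that a localized population of the second species can lift it above this bound throughout the region where that population is born.

\begin{lem}\label{L42}
There are $a_1\in(0,a_m)$, a ball $B\Subset\Om$, a positive principal Dirichlet eigenfunction $\chi$ of $B$, extended by zero, and $0\le f\in C_c(\Om)$ such that the solution $(u_*,v_*)$ of \eqref{1}-\eqref{2} with initial value $(f,\chi)$ satisfies $\alpha_1a_1u_*(a_1)>1$ on $\bar B$.
\end{lem}

\begin{proof}
Let $\chi_1$ be a positive principal eigenfunction of the unit ball $B_1$, extended by zero. For $A>0$ consider on $[0,1]\times\R^n$ the bounded solution of
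\begin{equation}\label{tri}
LU=U(-\alpha_1U+\alpha_2V)\ ,\qquad LV=-\beta_1V^2
\end{equation}
with initial value $(A,\chi_1)$. The function $V$ does not depend on $A$ and is positive for $a>0$. So $1/(\alpha_1a)$ is a strict subsolution of the first equation, and the solution of that equation with value $2/\alpha_1$ at $a=1/2$ exceeds $1/\alpha_1$ everywhere at $a=1$. Now $U(1/2)\ge A/(1+\alpha_1A/2)\to2/\alpha_1$ as $A\to\infty$. By comparison and continuous dependence we can fix $A$ with $\alpha_1U(1)>1$ on $\bar B_1$.

Next solve \eqref{tri} in the ball $B_R$ with Dirichlet conditions and initial value $(Af_R,\chi_1)$, where $0\le f_R\in C_c(B_R)$ increases to $1$ as $R\to\infty$. These solutions increase locally uniformly to $(U,V)$. Fix $R$ such that the solution $(U_R,V_R)$ satisfies $\alpha_1U_R(1)>1$ on $\bar B_1$. Choose $x_0\in\Om$ and $a_1\in(0,a_m)$ with $B(x_0,R\sqrt{a_1})\Subset\Om$. In this ball,
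$$
a_1^{-1}(U_R,V_R)\big(a/a_1,(x-x_0)/\sqrt{a_1}\big)
$$
is a subsolution of \eqref{1}-\eqref{2}. Let $(f,\chi)$ be its initial value and $B:=B(x_0,\sqrt{a_1})$. The claim follows by comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
We first choose a solution of \eqref{1}-\eqref{2} and a value of $\eta$, and then the profiles. Define $m>0$ by $\xi(1+\alpha_1m)^{1/\gamma}=1$. Choose $\delta>0$ with $(1-2\delta)\alpha_1a_1u_*(a_1)\ge1+\delta$ on $\bar B$. Let $\zeta\in C_c(\Om)$ be the product of $\min\{1+\delta,(1-2\delta)\alpha_1a_1u_*(a_1)\}$ and a cut-off function equal to $1$ on $\bar B\cup\operatorname{supp}f$. Then $\zeta=1+\delta$ on $\bar B$ and $\zeta>0$ on $\operatorname{supp}f$.

For $\ve\in(0,a_m)$ let $(u,v)$ solve \eqref{1}-\eqref{2} with initial value $Q:=(m\zeta/\ve,\chi)$, and set
$$
\eta:=(1-\delta)\,\alpha_1a_1e^{-\lambda_1a_1}\,m/\ve\ .
$$
For small $\ve$ we have $\eta>1$ and $u(0)\ge f$. Hence $u\ge u_*$ and
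\begin{equation}\label{sub1}
\eta\,e^{\lambda_1a_1}u(a_1)>u(0)\quad\text{on }\operatorname{supp}\zeta\ .
\end{equation}
Let $\lambda_B$ be the eigenvalue belonging to $\chi$. Comparison in $B$ gives $v(a)\ge\rho(a)\chi$, where
$$
\rho(a):=\exp\Big(-\lambda_Ba+\int_0^a\min_{\bar B}\big(\beta_2u(\sigma)-\beta_1v(\sigma)\big)\,\rd\sigma\Big)\ .
$$
By Lemma~\ref{LL}, $\ve(u,v)(\ve\tau)\to\big(m\zeta/(1+\alpha_1m\zeta\tau),0\big)$ uniformly on $[0,1]\times\bar\Om$ as $\ve\to0$. Thus
$$
\xi\rho(\ve)\longrightarrow\xi\big(1+\alpha_1(1+\delta)m\big)^{1/\gamma}>1\ .
$$
Fix $\ve$ so small that $\eta>1$, $\xi\rho(\ve)>1$, and \eqref{sub1} hold.

Now take
$$
b_1(a):=c_{1,k}\,a\,e^{-k(a-a_1)^2}\ ,\qquad b_2(a):=c_{2,k}\,e^{-k(a-\ve)^2}\ ,
$$
with $c_{i,k}$ determined by \eqref{4}. As $k\to\infty$, the measures $a^{-1}b_1\,\rd a$ and $b_2\,\rd a$ converge weakly on $J$ to point masses at $a_1$ and $\ve$, of sizes $e^{\lambda_1a_1}/a_1$ and $e^{\lambda_1\ve}$. For large $k$ we therefore have
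$$
\eta\int b_1u\,\rd a\ge u(0)\ ,\qquad \xi\int b_2v\,\rd a\ge\Big(\xi\int b_2\rho\,\rd a\Big)\chi\ge v(0)\ ,
$$
and so $\eta\in\Lambda(\xi)$ by Lemma~\ref{L41}. On the other hand, $u_\eta\le1/(\alpha_1a)$ gives
$$
\|u_\eta(0)\|_\infty\le\frac{\eta}{\alpha_1}\int\frac{b_1(a)}{a}\,\rd a\longrightarrow\frac{(1-\delta)m}{\ve}\ .
$$
By \eqref{up},
$$
\limsup_{k\to\infty}\ \xi\,r_2(-\beta_2u_\eta)\le\xi\big(1+\alpha_1(1-\delta)m\big)^{1/\gamma}<1\ .
$$
Hence $\eta<\eta_*$ for large $k$.
\end{proof}

\section{Critical Cooperation: Proof of Theorem~\ref{T3}}\label{S5}

Let $D=0$, so that $\alpha_1=\alpha_2=1-\theta$ and $\beta_1=\beta_2=\theta$. Let $(\eta_j,u_j,v_j)$ be an escaping sequence of coexistence solutions. By Theorem~\ref{T1}(c) the $\eta_j$ are bounded. We may thus assume $\eta_j\to\eta\ge0$ and have to show that $\eta=\xi^{-\gamma}$. By Theorem~\ref{T1}(b) and \eqref{box},
$$
M_j:=\max\{\|u_j(0)\|_\infty,\|v_j(0)\|_\infty\}\longrightarrow\infty\ .
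$$
The functions $U_j:=u_j/M_j$, $V_j:=v_j/M_j$, and $Z_j:=\theta U_j+(1-\theta)V_j$ take values in $[0,1]$. From \eqref{uvw} we get $LZ_j=-\theta(1-\theta)(u_j-v_j)^2/M_j$. So \eqref{w} gives, for $0<a'\le a\le a_m$,
\begin{equation}\label{heat}
\|U_j(a)-V_j(a)\|_\infty\le\frac1{\kappa M_ja}\ ,\qquad \|Z_j(a)-e^{(a-a')\Delta}Z_j(a')\|_\infty\le\frac1{\kappa^2M_ja'}\ .
\end{equation}

First take $a'=M_j^{-1/2}$. By the smoothing property of the heat semigroup, along a subsequence $U_j$, $V_j$, and $Z_j$ converge to a common limit $Z$, locally uniformly on $(0,a_m]\times\bar\Om$. By \eqref{3} and dominated convergence,
\begin{equation}\label{UV}
U_j(0)\to U^0:=\eta\int b_1Z\,\rd a\ ,\qquad V_j(0)\to V^0:=\xi\int b_2Z\,\rd a\qquad\text{in } C_0\ .
\end{equation}
The definition of $M_j$ shows that $Z\ne0$.

Next take $a'=\tau/M_j$ with $\tau>0$ fixed. By Lemma~\ref{LL}, $(U_j,V_j)(a')\to Y(\tau)$, where $Y=(Y_1,Y_2)$ solves $Y'=F(Y)$ with $Y(0)=(U^0,V^0)$. The product $Y_1^\theta Y_2^{1-\theta}$ is independent of $\tau$, so it equals $Z^0:=(U^0)^\theta(V^0)^{1-\theta}$. It lies between $Y_1$ and $Y_2$, and $|Y_1-Y_2|\le1/(\kappa\tau)$ as in \eqref{w}. Passing to the limit in \eqref{heat}, we find
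$$
\|Z(a)-e^{a\Delta}Z^0\|_\infty\le\frac1{\kappa^2\tau}+\frac1{\kappa\tau}\ .
$$
As $\tau$ is arbitrary, $Z(a)=e^{a\Delta}Z^0$. In particular $Z^0\ne0$, and \eqref{UV} gives
\begin{equation}\label{eig}
Z^0=\mu\Big(\int b_1e^{a\Delta}Z^0\,\rd a\Big)^\theta\Big(\int b_2e^{a\Delta}Z^0\,\rd a\Big)^{1-\theta}\ ,\qquad\mu:=\eta^\theta\xi^{1-\theta}\ .
\end{equation}
Hence $\mu>0$. Both integrals lie between positive multiples of $\varphi_1$, by Hopf's lemma and the estimate $\|e^{a\Delta}Z^0\|_{C^1}\le Ca^{-1/2}$. So $t_-:=\inf Z^0/\varphi_1$ and $t_+:=\sup Z^0/\varphi_1$ are positive and finite. Inserting $t_-\varphi_1\le Z^0\le t_+\varphi_1$ into \eqref{eig} and using \eqref{4}, we obtain $t_-\ge\mu t_-$ and $t_+\le\mu t_+$. Thus $\mu=1$, that is, $\eta=\xi^{-\gamma}$.

The remaining assertions follow because $\fC(\xi)$ is connected and unbounded, and from Theorem~\ref{T1}(c) with $K=1$. \qed

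\section{Strong Cooperation: Proof of Theorem~\ref{T4}}\label{S6}

Let $D<0$ and $n\le5$. Let $(\eta,u,v)$ be a coexistence solution and $s:=u+v$. Unless stated otherwise, the positive constants $c,C$ do not depend on the solution. By Theorem~\ref{T1}(c) and Theorem~\ref{A2},
\begin{equation}\label{univ}
\eta\le C\ ,\qquad s(a)\le C\big(a^{-1}+(a_m-a)^{-1}\big)\ .
\end{equation}
This bound on $s$ just fails to be integrable at both ends of $J$. In a ball we improve it near $a_m$, using moving planes as in \cite{BN} and an auxiliary function of the type introduced by Friedman and McLeod \cite{FM}.

\begin{lem}\label{L61}
If $\Om=B(0,R)$, then $s(a,x)\le C|x|^{-4}$ for $a_m/2\le a\le a_m$.
\end{lem}

\begin{proof}
(i) We show that $u$ and $v$ are radial and nonincreasing in $r=|x|$. In this step constants may depend on the solution. For $0\le\lambda<R$ let $\Sigma_\lambda:=\Om\cap\{x_1>\lambda\}$ and $u^\lambda(a,x):=u(a,2\lambda-x_1,x_2,\dots,x_n)$. In $\Sigma_\lambda$, the functions $\phi:=u-u^\lambda$ and $\psi:=v-v^\lambda$ solve a linear cooperative system whose coefficients are bounded uniformly in $\lambda$. They satisfy \eqref{3} and are nonpositive on $\partial\Sigma_\lambda$.

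Suppose that for all $a\in J$ the positive parts $\phi_+,\psi_+$ vanish outside a set $\omega$. Testing with them and using the Faber-Krahn inequality, we see that $I(a):=\|\phi_+(a)\|_2^2+\|\psi_+(a)\|_2^2$ satisfies $I'\le-2kI$, where $k\to\infty$ as $|\omega|\to0$. By \eqref{3},
$$
I(0)^{1/2}\le C\int I(a)^{1/2}\,\rd a\le Ck^{-1}I(0)^{1/2}\ .
$$
So $I\equiv0$ if $|\omega|$ is small.

In particular, $\phi,\psi\le0$ for $\lambda$ near $R$. Let $\lambda_0\ge0$ be minimal such that this holds for all $\lambda\in[\lambda_0,R)$. Suppose $\lambda_0>0$. For $\lambda=\lambda_0$ the strong maximum principle gives $\phi,\psi<0$ in $\Sigma_{\lambda_0}$ for $a>0$, and by \eqref{3} also for $a=0$. For any compact $\Sigma'\subset\Sigma_{\lambda_0}$, these inequalities persist on $J\times\Sigma'$ when $\lambda$ is close to $\lambda_0$. Choosing $\Sigma'$ so that $\omega=\Sigma_\lambda\setminus\Sigma'$ has small measure, we contradict the minimality of $\lambda_0$. Thus $\lambda_0=0$ for every direction, which proves the claim.

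(ii) We show that there is $\ve_0\in(0,1]$, independent of the solution, with
\begin{equation}\label{start}
-\partial_ru\ge\ve_0\,r\,u^{3/2}\ ,\quad-\partial_rv\ge\ve_0\,r\,v^{3/2}\qquad\text{at } a=a_m/2\ .
\end{equation}
On $[a_m/8,a_m/2]$ we have $s\le C$ and so $|Lu|\le Cu$. For times in a compact subset of $(0,\infty)$, the Dirichlet heat kernel lies between positive multiples of $\varphi_1(x)\varphi_1(y)$, see \cite{Da}. With $m:=\int_\Om u(a_m/8)\varphi_1\,\rd x$ we thus have
$$
cm\varphi_1\le u(a)\le Cm\varphi_1\ ,\qquad a_m/4\le a\le a_m/2\ .
$$
For these ages the smooth radial function $p:=-\partial_ru/r\ge0$ satisfies $p\ge cm$ at $r=R$. Differentiating \eqref{1} and using $\partial_rv\le0$, we get
$$
\partial_ap-\partial_r^2p-\frac{n+1}{r}\,\partial_rp\ge-Cp\ .
$$
The left-hand side is the heat operator on radial functions in $\R^{n+2}$. Comparison in the ball of radius $R$ in that space gives $p(a_m/2)\ge cm$. Since $u^{3/2}\le Cu\le Cm$ at $a=a_m/2$, the first inequality in \eqref{start} follows. The second is proved in the same way.

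(iii) Let $\ve(a):=\ve_0e^{-ka}$, with $k>0$ to be chosen, and set
$$
G_1:=\partial_{x_1}u+\ve x_1u^{3/2}\ ,\qquad G_2:=\partial_{x_1}v+\ve x_1v^{3/2}
$$
on $[a_m/2,a_m]\times\bar\Sigma_0$. By (i) and \eqref{start}, both are nonpositive on the parabolic boundary. Differentiating and dropping the term $-\frac34\ve x_1u^{-1/2}|\nabla u|^2$, we find
$$
LG_1\le\big(\alpha_2v-2\alpha_1u-3\ve u^{1/2}\big)G_1+\alpha_2uG_2+\ve x_1R_1\ ,
$$
$$
R_1:=u^{3/2}\big(\tfrac12\alpha_1u+\tfrac12\alpha_2v+3\ve u^{1/2}-k\big)-\alpha_2uv^{3/2}\ .
$$
By convexity, $v^{3/2}\ge u^{3/2}-\frac32u^{1/2}w$. Hence
$$
R_1\le u^{3/2}\big(\tfrac12Du+\alpha_2w+3u^{1/2}-k\big)\ .
$$
By \eqref{w} and $D<0$, this is nonpositive for $k:=2/(\kappa a_m)+9/(2|D|)$. The same computation applies to $G_2$. The maximum principle for cooperative systems gives $G_1,G_2\le0$. Thus $\partial_r(u^{-1/2})\ge\ve r/2$, so $u\le16\,\ve^{-2}r^{-4}$, and likewise for $v$.
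\end{proof}

Next we remove the singularity at $a=0$.

\begin{lem}\label{L62}
Under the hypotheses of Theorem~\ref{T4} there are $G\in L_1(J)$ and $\tau_0>0$, independent of the solution, such that
\begin{equation}\label{major}
\|s(0)\|_q\le C\ ,\quad (b_1+b_2)(a)\|s(a)\|_q\le G(a)\ ,\quad s(a)\le C\big(a^{-1/2}+(a_m-a)^{-1}\big)\ ,
\end{equation}
and $s(a)\le2e^{a\Delta}s(0)$ for $a\le\tau_0$.
\end{lem}

\begin{proof}
On $(a_m/2,a_m)$ an integrable majorant $G$ is provided by \eqref{univ} if \eqref{6} holds. If $\Om$ is a ball, then \eqref{univ} and Lemma~\ref{L61} give $s\le C(a_m-a)^{\sigma-1}|x|^{-4\sigma}$ there for each $\sigma\in(0,1)$, and we take $\sigma=1/(8q)$.

For small ages we use a standard supersolution, cf.\ \cite{We}. Let $y\ge0$ vanish on $\partial\Om$ and satisfy $Ly\le\mu y^2$. Then
$$
y(a)\le\Big(1-\mu\int_0^a\|e^{\sigma\Delta}y(0)\|_\infty\,\rd\sigma\Big)^{-1}e^{a\Delta}y(0)
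$$
as long as the bracket is positive, because the right-hand side is a supersolution. Since $q>n$, we have $\|e^{\sigma\Delta}y(0)\|_\infty\le C\sigma^{-1/2}\|y(0)\|_q$ on $J$. So there is $c_0>0$ with
\begin{equation}\label{small}
\mu\sqrt a\,\|y(0)\|_q\le c_0\quad\Longrightarrow\quad y(a)\le2e^{a\Delta}y(0)\ .
\end{equation}
Now $Ls\le s^2$. Put $M:=\|s(0)\|_q$ and $\tau:=\min\{a_m/2,\,c_0^2M^{-2}\}$. In \eqref{3} we use \eqref{small} on $(0,\tau)$, \eqref{univ} on $(\tau,a_m/2)$, and the majorant on $(a_m/2,a_m)$. This gives
$$
M\le C\big(M\tau+\log(a_m/\tau)+1\big)\le C\log(2+M)\ .
$$
Hence $M\le C$, and $\tau$ is bounded below by some $\tau_0>0$. All assertions now follow from \eqref{small} and \eqref{univ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{3} and \eqref{major}, $\|u(0)\|_q\le C\eta$. By \eqref{w} and \eqref{major}, $|w(a)|\le C_1a^{-1/2}$. So \eqref{uvw} shows that $y:=e^{-2C_1\sqrt a}u$ satisfies $Ly\le\mu y^2$ with $\mu:=e^{2C_1\sqrt{a_m}}$. If $\eta$ is below a fixed positive number, \eqref{small} applies on all of $J$ and gives $u(a)\le2\mu e^{a\Delta}u(0)$. Then \eqref{3} implies
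$$
0<\|u(0)\|_q\le2\mu\,\eta\,\|b_1\|_1\|u(0)\|_q\ ,
$$
so $\eta\ge1/(2\mu\|b_1\|_1)$. Therefore $\inf\Lambda(\xi)>0$.

Let $(\eta_j,u_j,v_j)$ be an escaping sequence of coexistence solutions and $s_j:=u_j+v_j$. By \eqref{univ} and parabolic regularity, along a subsequence $\eta_j\to\eta>0$ and $(u_j,v_j)$ converges locally uniformly on $(0,a_m)\times\bar\Om$ to a classical solution $(u,v)$ of \eqref{1}-\eqref{2}. By \eqref{major}, the initial values converge in $L_q$ to the right-hand sides of \eqref{3}. Since $\|s_j(a)^2\|_q\le Ca^{-1/2}$ for $a\le\tau_0$, we can pass to the limit in the variation-of-constants formula. So $u,v\in C([0,a_m),L_q(\Om))$, and \eqref{3} holds.

Suppose that $\|(u+v)(a)\|_\infty<R$ along a sequence of ages tending to $a_m$. Choose such an age $a'$ with $R(a_m-a')\le1/2$. For large $j$ we have $s_j(a')\le R$, and $Ls_j\le s_j^2$ gives $s_j\le2R$ on $[a',a_m]$. Thus $s_j\le Ca^{-1/2}$ on $(0,a_m]$, and $s_j(0)\le C$ by \eqref{3}. By the last assertion of Lemma~\ref{L62}, the $s_j$ are then uniformly bounded. This contradicts Theorem~\ref{T1}(b). Hence $\|(u+v)(a)\|_\infty\to\infty$ as $a\to a_m$, and by \eqref{w} both components blow up.
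\end{proof}

\section{Competing Systems: Proof of Theorem~\ref{T5}}\label{S7}

We now take the minus signs in \eqref{1}-\eqref{2}. The proof rests on the fact that a death rate which is not integrable at age zero prevents reproduction.

\begin{lem}\label{L71}
Let $0\le f_j\in C^1(J)$ with $\int_0^af_j(\sigma)\,\rd\sigma\to\infty$ for every $a\in(0,a_m]$. Then $r_2(f_j\varphi_1)\to0$.
\end{lem}

\begin{proof}
Let $Ly_j+f_j\varphi_1y_j=0$, where $y_j(0)$ is the positive eigenfunction of $H_2[f_j\varphi_1]$ with maximum $1$. Then $0\le y_j\le1$, the function $g_j(a):=\int_\Om y_j(a)\varphi_1\,\rd x$ is nonincreasing, and $\frac{\rd}{\rd a}\int_\Om y_j\,\rd x\le-f_jg_j$. Hence
$$
g_j(a)\int_0^af_j(\sigma)\,\rd\sigma\le|\Om|\ .
$$
For each $a>0$ we get $g_j(a)\to0$, and thus $y_j(a)\to0$ in $L_1(\Om)$. It follows that $y_j(a)\le e^{(a/2)\Delta}y_j(a/2)\to0$ uniformly in $\Om$. By dominated convergence, $r_2(f_j\varphi_1)\le\int b_2(a)\|y_j(a)\|_\infty\,\rd a\to0$.
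\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $(\eta,u,v)$ be a coexistence solution. Then $v\le R:=\|v_\xi\|_\infty$. Let $t>0$ be maximal with $u(0)\ge t\varphi_1$, and put
$$
f(a):=\frac{t\,e^{-(\lambda_1+\alpha_2R)a}}{1+\alpha_1ta}\ .
$$
As in \cite[Lem.5.4]{W}, we compare $u$ with a multiple of $\varphi_1$. We have
$$
L(f\varphi_1)=-\Big(\alpha_2R+\frac{\alpha_1t}{1+\alpha_1ta}\Big)f\varphi_1\le-(\alpha_2v+\alpha_1f\varphi_1)f\varphi_1\ ,
$$
so $u\ge f\varphi_1$. By \eqref{3} and the maximality of $t$,
$$
t\ge\eta\int b_1f\,\rd a\ge\frac{\eta\,t\,e^{-\alpha_2Ra_m}}{1+\alpha_1ta_m}\ .
$$
If $\eta\to\infty$ along a sequence of coexistence solutions, then $t\to\infty$, and $\int_0^af(\sigma)\,\rd\sigma\to\infty$ for every $a>0$. Lemma~\ref{L71} and \eqref{spec} then give the contradiction
$$
1/\xi=r_2(\beta_1v+\beta_2u)\le r_2(\beta_2f\varphi_1)\longrightarrow0\ .
$$
Thus $\Lambda(\xi)$ is bounded. By Theorem~\ref{A1}(e), $\fC_3$ reaches $\fB_1$ at some point $(\eta_3,u_{\eta_3},0)$. Passing to the limit in \eqref{spec} gives $\xi\,r_2(\beta_2u_{\eta_3})=1$, which determines $\eta_3$ by strict monotonicity. The last assertion follows from connectedness.
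\end{proof}

The number $N$ in \cite{W} is the reciprocal of $\lim_{\eta\to\infty}r_2(\beta_2f_\eta\varphi_1)$, where $f_\eta(a)$ increases to $\mu_1/(\alpha_1(e^{\mu_1a}-1))$ for some $\mu_1>0$. This function is not integrable at $0$, so Lemma~\ref{L71} also gives $N=\infty$ literally.

\appendix
\section{Auxiliary Results}\label{SA}

The following facts, in our notation, are Lemmas~A.1, A.3, and 2.1 and Theorems~A.4, 1.1, 1.2, and 1.4 of \cite{W}. Parts (a) and (b) originate in \cite{W2}.

\begin{thm}[Walker]\label{A1}
Assume \eqref{4}.
\begin{itemize}
\item[(a)] The operator $H_i[h]$ is compact and strongly positive on $E$. Its spectral radius $r_i(h)>0$ has an eigenfunction in $\mathrm{int}(E^+)$ and is the only eigenvalue with a positive eigenfunction. If $g\ge h$ and $g\ne h$, then $r_i(g)<r_i(h)$.
\item[(b)] Problem \eqref{1}, \eqref{3} with $v=0$ has a nonzero nonnegative solution $u_\eta$ exactly for $\eta>1$, and it is unique. The map $\eta\mapsto u_\eta\in\Wq$ is continuous and strictly increasing on $[1,\infty)$, with $u_1=0$. The same holds for $v_\xi$. Coexistence solutions satisfy $u\ge u_\eta$ and $v\ge v_\xi$ in the cooperative case, and $v\le v_\xi$ in the competing case.
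\item[(c)] For fixed $\xi$, a set of nonnegative solutions on which $\eta$, $\|u\|_\infty$, and $\|v\|_\infty$ are bounded is bounded in $\R\times\Wq\times\Wq$.
\item[(d)] In the cooperative case let $\nu:=1/\lim_{\eta\to\infty}r_2(-\beta_2u_\eta)$. For $\xi\in(\nu,1)\cup(1,\infty)$, an unbounded continuum of coexistence solutions emanates from $P_\xi$.
\item[(e)] In the competing case with $\xi>1$, a continuum $\fC_3$ of coexistence solutions emanates from $(\eta_2,0,v_\xi)$. It joins $\fB_2$ with $\fB_1$, or its $\eta$-projection is unbounded.
\end{itemize}
\end{thm}

The next statement is a special case of \cite[Thm.1]{Q}.

\begin{thm}[Quittner]\label{A2}
Let $n\le5$ and $D<0$. There is $C>0$ such that every positive classical solution of the cooperative system \eqref{1}-\eqref{2} in $(0,a_m)\times\Om$ with homogeneous Dirichlet conditions satisfies $u+v\le C\big(1+a^{-1}+(a_m-a)^{-1}\big)$.
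\end{thm}

Finally, we state the connecting orbit theorem of \cite{DH}.

\begin{thm}[Dancer-Hess]\label{A3}
Let $\underline Q<\bar Q$ be fixed points of a continuous, strictly order preserving map $T$ of the order interval $[\underline Q,\bar Q]$ of an ordered Banach space into itself. Suppose that $T$ has relatively compact image and no further fixed point. Then there is a monotone sequence $Q_{k+1}=TQ_k$, $k\in\mathbb Z$, in this interval which converges to one endpoint as $k\to-\infty$ and to the other as $k\to\infty$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki, L. Nirenberg. \emph{On the method of moving planes and the sliding method.} Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{DH} E.N. Dancer, P. Hess. \emph{Stability of fixed points for order-preserving discrete-time dynamical systems.} J. Reine Angew. Math. 419 (1991), 125--139.

\bibitem{Da} E.B. Davies. \emph{Heat Kernels and Spectral Theory.} Cambridge University Press, 1989.

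\bibitem{DLS} M. Delgado, J. L\'opez-G\'omez, A. Su\'arez. \emph{On the symbiotic Lotka-Volterra model with diffusion and transport effects.} J. Differential Equations 160 (2000), 175--262.

\bibitem{FM} A. Friedman, B. McLeod. \emph{Blow-up of positive solutions of semilinear heat equations.} Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem{Ki} J.F.C. Kingman. \emph{A convexity property of positive matrices.} Quart. J. Math. Oxford 12 (1961), 283--284.

\bibitem{KL} P. Korman, A. Leung. \emph{On the existence and uniqueness of positive steady states in the Volterra-Lotka ecological models with diffusion.} Appl. Anal. 26 (1987), 145--160.

\bibitem{Lou} Y. Lou. \emph{Necessary and sufficient condition for the existence of positive solutions of certain cooperative system.} Nonlinear Anal. 26 (1996), 1079--1095.

\bibitem{Q} P. Quittner. \emph{Liouville theorems, universal estimates and periodic solutions for cooperative parabolic Lotka-Volterra systems.} J. Differential Equations 260 (2016), 3524--3537. arXiv:1504.07031.

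\bibitem{W} Ch. Walker. \emph{On nonlocal parabolic steady-state equations of cooperative or competing systems.} Nonlinear Anal. Real World Appl. 12 (2011), 3552--3571. Numbering as in arXiv:1008.3125.

\bibitem{W2} Ch. Walker. \emph{On positive solutions of some system of reaction-diffusion equations with nonlocal initial conditions.} J. Reine Angew. Math. 660 (2011), 149--179. arXiv:1003.4698.

\bibitem{We} F.B. Weissler. \emph{Existence and non-existence of global solutions for a semilinear heat equation.} Israel J. Math. 38 (1981), 29--40.

\end{thebibliography}

\end{document}
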